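\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Stable processes with weakly form-bounded drift]{Stable processes with weakly form-bounded drift: existence for all form-bounds below one and failure of uniqueness in law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SDE driven by the isotropic $\alpha$-stable process in $\R^d$, $1<\alpha<2$, with a drift $b$ of weak form-bound $\delta$. For every $\delta<1$ and every $d\geq1$ we construct a strong Feller semigroup and a weak solution from each initial point. Earlier results required $\delta$ to be below a constant that tends to zero as $d\to\infty$. The solution is unique in law among those whose occupation density is locally in $L^2(|b|dx)$. We also show that uniqueness is false without a condition of this kind. For $d\geq2$ there is a drift, having arbitrarily small weak form-bound and arbitrarily small critical Morrey norm, for which uniqueness in law fails at every initial point. The counterexample extends to Brownian noise.
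\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\geq1$ and $1<\alpha<2$. Denote by $Z_t$ the isotropic $\alpha$-stable process in $\R^d$, normalized by $\E e^{i\xi\cdot Z_t}=e^{-t|\xi|^\alpha}$. Its generator is $-A$, where
$$
Af(x)=(-\Delta)^{\frac\alpha2}f(x)=c_{d,\alpha}\,{\rm p.v.}\!\int_{\R^d}\frac{f(x)-f(x+z)}{|z|^{d+\alpha}}\,dz .
$$
Where this is stated explicitly, we also allow $\alpha=2$. In that case $A=-\Delta$ and $Z_t/\sqrt2$ is a Brownian motion. For a Borel vector field $b\in L^1_\loc(\R^d,\R^d)$ we consider the equation
\begin{equation}\label{sde}
X_t=x-\int_0^tb(X_s)\,ds+Z_t,\qquad t\geq0,
\end{equation}
and the associated operator $\Lambda(b)=A+b\cdot\nabla$. By a weak solution we mean an adapted c\`adl\`ag process $X$ on a filtered probability space such that, a.s., $\int_0^t|b(X_s)|ds<\infty$ and \eqref{sde} holds for all $t$, where $Z$ is an $\alpha$-stable process relative to the filtration.

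Equation \eqref{sde} has a weak solution, unique in law, when $|b|\in L^p+L^\infty$ with $p>\frac d{\alpha-1}$ \cite{PP}. The same is true for $b$ in the Kato class \cite{CW,KS}. Neither condition admits the Hardy drift $\kappa|x|^{-\alpha}x$. The following class contains all three examples.

\begin{definition*}
We call $b$ weakly form-bounded with weak form-bound $\delta$, and write $b\in\mathbf F_\delta^{\frac{\alpha-1}2}$, if for some $\lambda>0$
$$
\int_{\R^d}|b|f^2dx\leq\delta\,\big\|(\lambda+A)^{\frac{\alpha-1}{2\alpha}}f\big\|_2^2,\qquad f\in C_c^\infty .
$$
\end{definition*}

A convenient sufficient condition is given by the Morrey norm
$$
\|b\|_{M_q}:=\sup_{x\in\R^d,\,R>0}R^{\alpha-1}\Big(\frac1{|B(x,R)|}\int_{B(x,R)}|b|^qdy\Big)^{\frac1q},\qquad 1<q\leq\frac d{\alpha-1}.
$$
By the inequality of Adams and Fefferman--Phong \cite{A,F,SW},
\begin{equation}\label{adams}
\int_{\R^d}|b|f^2dx\leq C_{d,\alpha,q}\|b\|_{M_q}\big\|A^{\frac{\alpha-1}{2\alpha}}f\big\|_2^2 .
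\end{equation}

Kinzebulatov and Madou \cite{KM} constructed a Feller semigroup and weak solutions of \eqref{sde} for $b\in\mathbf F_\delta^{\frac{\alpha-1}2}$ under the assumptions $d\geq3$ and
\begin{equation}\label{old}
\delta<\frac4{m_{d,\alpha}}\Big[\frac{d-\alpha}{(d-\alpha+1)^2}\wedge\frac{\alpha(d+\alpha)}{(d+2\alpha)^2}\Big].
\end{equation}
Here $m_{d,\alpha}$ is a constant such that, for some $\kappa>0$ and all $\mu>0$,
\begin{equation}\label{kernel}
|\nabla(\mu+A)^{-1}(x,y)|\leq m_{d,\alpha}(\kappa^{-1}\mu+A)^{-\frac{\alpha-1}\alpha}(x,y).
\end{equation}
The bound \eqref{old} tends to zero as $d\to\infty$, although their $L^2$ theory needs only $\delta<1$. They prove uniqueness among certain families of solutions and leave uniqueness in law open. The statement one would like to have is therefore this: \emph{if $\delta<1$, then for every $x$ equation \eqref{sde} has a weak solution, and it is unique in law.} We prove the first half of this statement (Theorem \ref{thm1}) and disprove the second (Theorem \ref{thm2}).

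The restriction \eqref{old} comes from the use of gradient estimates in $L^p$ with $p>d-\alpha+1$. We use gradient estimates only in $L^2$. Together with the maximum principle, they suffice to run Stampacchia's iteration \cite{St} with level sets measured by $|b|dx$. This bounds $\E\int_0^t|b(X_s)|ds$ uniformly in the initial point (Proposition \ref{prop1}). H\"older continuity then follows from the jumps of the process, by an idea of Bass and Levin \cite{BL}.

For the counterexample we construct an integrable stationary solution of the Fokker--Planck equation with a very small drift (Proposition \ref{prop2}). The method is convex integration with densities concentrated on thin tubes, as introduced by Modena and Sz\'ekelyhidi \cite{MS}. The usual scheme needs the drift in a tube to be much stronger than the diffusion, which is impossible when $\delta$ is small. We let the diffusion dominate instead, and use the fact that the diffusive flux is \emph{orthogonal} to the tube. Its cost in $L^1$ is then of second order. Tubes of weak form-bound of order $\eta$ remove a fraction $c\eta^2$ of the error, so it suffices to use a sequence $\eta_n\to0$ with $\sum\eta_n^2=\infty$.

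Let us describe the closest results obtained since \cite{KM}. Kinzebulatov and Yue \cite{KY} allow time-dependent drifts, which we do not consider. For $d\geq2$ they assume that $|b|^{\frac1{\alpha-1}}$ has sufficiently small parabolic Morrey norm, up to a bounded part of $b$. They prove weak existence, and uniqueness among solutions satisfying occupation time estimates. For $\alpha=2$, weakly form-bounded drifts were treated in \cite{KiS1}, again for small dimension-dependent $\delta$; see the survey \cite{Ki}. For the smaller class of form-bounded drifts, a dimension-free existence theorem was proved in \cite{KiS2} by De Giorgi's method. The uniqueness theorems of Krylov \cite{Kr} for Morrey drifts and of Luo and Zhao \cite{LZ} for form-bounded drifts are also conditional. The counterexamples to uniqueness in law known to us use drifts that are supercritical with respect to scaling; see \cite{RZZ} and \cite{LR}. The latter paper applies convex integration to the Fokker--Planck equation, and \cite{L} does so for stationary nonlinear Fokker--Planck equations.

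\medskip

\noindent\textbf{Notation.} Put $\sigma:=\alpha-1$, $p':=\frac p{p-1}$ and $\langle f,g\rangle:=\int f\cdot g\,dx$. The space $C_\infty$ consists of the continuous functions vanishing at infinity, and $|f|_\gamma$ is the H\"older seminorm of order $\gamma$. On the Sobolev space $H^r$, $r\in\R$, we use the norms $\|u\|_{r,\mu}:=\|(\mu+A)^{r/\alpha}u\|_2$. For a function or vector field $V$ set
$$
[V]:=\sup_{0\neq f\in C_c^\infty}\frac{\langle|V|,f^2\rangle}{\|f\|_{\sigma/2,1}^2},\qquad
\|V\|_\ul:=\sup_y\int_{B(y,1)}|V|dx .
$$
Then $\|V\|_\ul\leq C[V]$ and $[V]\leq\|V\|_\infty$.

If $X$ solves \eqref{sde}, then $r^{-1}X_{r^\alpha t}$ solves the equation with drift $r^\sigma b(r\,\cdot)$, and $\lambda$ is replaced by $r^\alpha\lambda$. So we may and do take $\lambda=1$, and our hypothesis reads $[b]\leq\delta$. The same scaling shows that $[r^\sigma V(r\,\cdot)]\leq[V]$ for $r\leq1$.

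Let $\omega_n\geq0$ be standard mollifiers. By translation invariance and convexity, the functions
\begin{equation}\label{moll}
V^{(n)}:=\omega_n*(\mathbf 1_{B(0,n)}V)\in C_c^\infty
\end{equation}
satisfy $[V^{(n)}]\leq[V]$ and $\|V^{(n)}\|_\ul\leq\|V\|_\ul$. They converge to $V$ a.e.\ and in $L^1_\loc$. For $b\in C_c^\infty$, $e^{-t\Lambda(b)}$ denotes the transition semigroup of \eqref{sde}.

\medskip

\noindent\textbf{Main results.} Let $1\leq p\leq2$. We call a weak solution \emph{$p$-regular} if, for all $0<t_1<t_2<\infty$, the measure $S\mapsto\E\int_{t_1}^{t_2}\mathbf 1_S(X_t)dt$ has a density $G$ with $|b|G^p\in L^1_\loc$. The smaller $p$ is, the weaker this requirement.

\begin{theorem}\label{thm1}
Let $d\geq1$, $1<\alpha<2$ and $[b]\leq\delta<1$. Then the following hold.

\smallskip
{\rm(\textit{i})} Let $b_n\in C_c^\infty$, $[b_n]\leq\delta$ and $b_n\to b$ in $L^1_\loc$. Then $e^{-t\Lambda(b_n)}$ converges strongly in $C_\infty$, locally uniformly in $t\geq0$, to a Feller semigroup $T^t$ that does not depend on the choice of $b_n$.

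\smallskip
{\rm(\textit{ii})} $T^t$, $t>0$, is a conservative integral operator. There is $\gamma=\gamma(d,\alpha,\delta)>0$ such that, for all bounded Borel $f$,
\begin{equation}\label{holder}
|T^tf|_\gamma\leq2(t\wedge1)^{-\frac\gamma\alpha}\|f\|_\infty .
\end{equation}

{\rm(\textit{iii})} For $\mu\geq1$, $\mu+\Lambda(b)$ is an isomorphism of $H^{\frac{\alpha+1}2}$ onto $H^{-\frac{\alpha-1}2}$. Its inverse coincides on $C_\infty\cap L^2$ with the resolvent of $T^t$.

\smallskip
Let $\PP_x$, $x\in\R^d$, be the laws of the Feller process with semigroup $T^t$.

\smallskip
{\rm(\textit{iv})} There is $C=C(d,\alpha,\delta)$ such that, for every $x$ and every Borel $V\geq0$,
\begin{equation}\label{krylov}
\E_x\int_0^1V(X_t)\,dt\leq C[V]^{1-\theta}\|V\|_\ul^\theta,\qquad\theta:=\frac1{4d+2}.
\end{equation}

{\rm(\textit{v})} For every $x$, $\PP_x$ is the law of a $2$-regular weak solution of \eqref{sde}.

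\smallskip
{\rm(\textit{vi})} Every $2$-regular weak solution of \eqref{sde} has law $\PP_x$. If $1<p<2$ and $m_{d,\alpha}pp'\delta<4$, then so does every $p$-regular weak solution.
\end{theorem}

\begin{corollary}\label{cor}
If $\alpha=2$ and $[b]\leq\delta<1$, then for every $x$ equation \eqref{sde} has a weak solution satisfying \eqref{krylov}.
\end{corollary}

\begin{theorem}\label{thm2}
Let $1<\alpha\leq2$, $d>\alpha$, $1<q<\frac{d-1}{\alpha-1}$ and $\varepsilon>0$. There is a vector field
$$
b\in\bigcap_{\delta>0}\mathbf F_\delta^{\frac{\alpha-1}2}\qquad\text{with}\qquad\|b\|_{M_q}\leq\varepsilon
$$
that has the following property.

\smallskip
{\rm(\textit{i})} If $\alpha<2$, then for every $x\in\R^d$ equation \eqref{sde} has a continuum of $1$-regular weak solutions with pairwise distinct laws. All of them satisfy $\E\int_0^t|b(X_s)|ds<\infty$ for every $t$.

\smallskip
{\rm(\textit{ii})} If $\alpha=2$, then uniqueness in law for \eqref{sde} fails for all $x$ in a set of positive measure.
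\end{theorem}

\begin{remark}
For $\alpha<2$, $d\geq2$ and drifts in $\bigcap_{\delta>0}\mathbf F_\delta^{\frac{\alpha-1}2}$, the two theorems together are sharp. Uniqueness holds among $p$-regular solutions for every $p>1$, and can fail for $p=1$.
\end{remark}

\begin{remark}
For $d\geq3$ one can take $q>\frac1{\alpha-1}$ in Theorem \ref{thm2}. Hence the uniqueness theorem of \cite{KY} cannot be made unconditional. The same is true of that in \cite{Kr} when the Morrey exponent is below $d-1$. For $\alpha=2$ and $d\geq4$ one can take $q>2$. Then $b$ is form-bounded in the usual sense, with arbitrarily small form-bound \cite{F}, so the Krylov-type condition in \cite{LZ} cannot be omitted either. We leave open whether a small Morrey norm implies unconditional uniqueness when $\frac{d-1}{\alpha-1}\leq q<\frac d{\alpha-1}$.
\end{remark}

\begin{remark}\label{rem_sharp}
The number $1$ is the largest dimension-free constant for which Theorem \ref{thm1} holds: for every $\delta>1$, assertion (\textit{iii}) fails in all large dimensions (Appendix \ref{app_hardy}). We do not determine the optimal constant for weak existence alone. It is finite, by \cite[Example 1]{KY}. Also, our exponent $\gamma$ is not explicit, and we do not improve the $L^p$ estimates that \cite{KM} provides when $m_{d,\alpha}\delta<1$.
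\end{remark}

The two theorems rest on the next two propositions, respectively.

\begin{proposition}\label{prop1}
Let $1<\alpha\leq2$, $b\in C_c^\infty$ and $[b]\leq\delta<1$. Then the solution of \eqref{sde} satisfies \eqref{krylov}, and
\begin{equation}\label{move}
\E_x\sup_{s\leq t}|X_s-x|\leq C_0t^{\frac1\alpha},\qquad0<t\leq1 .
\end{equation}
The constants $C$ and $C_0\geq1$ depend only on $d,\alpha,\delta$.
\end{proposition}

\begin{proposition}\label{prop2}
Let $\alpha,d,q,\varepsilon$ be as in Theorem \ref{thm2}, and let $0\leq\rho_0\in C_c^\infty$. There are a vector field $b$ in the closure of $C_c^\infty$ in $M_q$ and a function $\rho\geq\rho_0$ such that $\|b\|_{M_q}\leq\varepsilon$, $\|\rho-\rho_0\|_1\leq\varepsilon$, $|b|\rho\in L^1$ and
\begin{equation}\label{fp}
\langle\rho,Af+b\cdot\nabla f\rangle=0,\qquad f\in C_c^\infty .
\end{equation}
\end{proposition}

\section{Proof of Proposition \ref{prop1} (occupation time estimates)}\label{sect_krylov}

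In this section $1<\alpha\leq2$, and constants depend only on $d,\alpha,\delta$.

\medskip

\textbf{1.~}By duality and the Cauchy--Schwarz inequality, for $\mu\geq1$,
\begin{equation}\label{mult}
\|V\cdot g\|_{-\sigma/2,\mu}\leq[V]^{\frac12}\big\||V|^{\frac12}g\big\|_2\leq[V]\,\|g\|_{\sigma/2,\mu}.
\end{equation}
Here $V$ and $g$ may be both scalar or both vector-valued. The next lemma is essentially \cite[Theorem 2]{KM}, which goes back to Sem\"enov \cite{S}.

\begin{lemma}\label{lem_L2}
Let $[b]\leq\delta<1$ and $\mu\geq1$. Then $\mu+\Lambda(b):H^{1+\sigma/2}\to H^{-\sigma/2}$ has an inverse $\Theta(\mu,b)$, and
$$
\|\Theta(\mu,b)f\|_{1+\sigma/2,\mu}\leq(1-\delta)^{-1}\|f\|_{-\sigma/2,\mu}.
$$
If $[b_n]\leq\delta$ and $b_n\to b$ in $L^1_\loc$, then $\Theta(\mu,b_n)\to\Theta(\mu,b)$ strongly.
\end{lemma}

\begin{proof}
In these norms $\mu+A$ is an isometric isomorphism, and $b\cdot\nabla$ has norm at most $\delta$ by \eqref{mult}. So the Neumann series converges. The first inequality in \eqref{mult} shows that $(b_n-b)\cdot\nabla u\to0$ in $H^{-\sigma/2}$ for $u\in C_c^\infty$. By density this holds for all $u\in H^{1+\sigma/2}$. It remains to use
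$$
\Theta(\mu,b_n)-\Theta(\mu,b)=\Theta(\mu,b_n)\,(b-b_n)\cdot\nabla\,\Theta(\mu,b).\qedhere
$$
\end{proof}

For the rest of the section $b\in C_c^\infty$. Put $R_\mu f(x):=\E_x\int_0^\infty e^{-\mu t}f(X_t)dt$. If $f\in C_c^\infty$, then $\Theta(\mu,b)f$ lies in every $H^r$ by bootstrapping, and It\^o's formula gives $R_\mu f=\Theta(\mu,b)f$. By the monotone class theorem, this equality holds a.e.\ for all bounded Borel $f$ with compact support.

\medskip

\textbf{2.~}We localize Lemma \ref{lem_L2}. Put $N(u):=\sup_y\|u\|_{H^1(B(y,1))}$. Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put $\chi_y:=\chi(\cdot-y)$.

\begin{lemma}\label{lem_loc}
There is $\mu=\mu(d,\alpha,\delta)\geq1$ such that, for all bounded $V\geq0$ with compact support,
$$
N(R_\mu V)\leq C[V]^{\frac12}\|V\|_\ul^{\frac12}.
$$
\end{lemma}

\begin{proof}
Let $u=R_\mu V$. Since $u\in H^1$, $N(u)$ is finite. We have
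$$
(\mu+\Lambda(b))(\chi_yu)=\chi_yV+u\,b\cdot\nabla\chi_y+\big(A(\chi_yu)-\chi_yAu\big).
$$
By \eqref{mult}, the first two terms on the right have $\|\cdot\|_{-\sigma/2,1}$ norms at most $C[V]^{1/2}\|V\|_\ul^{1/2}$ and $CN(u)$, respectively.

The third term has $L^2$ norm at most $CN(u)$. For $\alpha=2$ this is clear. For $\alpha<2$ the term equals
$$
uA\chi_y-c_{d,\alpha}\int\big(\chi_y(\cdot+z)-\chi_y\big)\big(u(\cdot+z)-u\big)\frac{dz}{|z|^{d+\alpha}} .
$$
Here $|A\chi(x)|\leq C(1+|x|)^{-d-\alpha}$, and the product of the two differences has $L^2$ norm at most $C(|z|^2\wedge1)N(u)$. This gives the bound.

Finally, $\|v\|_{1+\sigma/2,\mu}\geq\mu^{\frac\sigma{2\alpha}}\|v\|_{H^1}$ and $\|\cdot\|_{-\sigma/2,\mu}\leq\|\cdot\|_{-\sigma/2,1}\leq\|\cdot\|_2$. So Lemma \ref{lem_L2} yields
$$
(1-\delta)\mu^{\frac\sigma{2\alpha}}N(u)\leq C[V]^{\frac12}\|V\|_\ul^{\frac12}+CN(u),
$$
with $C$ independent of $\mu$. For large $\mu$ the last term is absorbed.
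\end{proof}

\textbf{3.~}We prove \eqref{krylov} for $0\leq V\in C_c$. By homogeneity we may assume $[V]=1$. Put $\nu:=2+\frac1d$, so that $\theta=\frac12-\frac1\nu$. Since $d(\frac\nu4-\frac12)=\frac14<1-\frac\sigma2$, the space $W^{1,4/\nu}$ embeds into $H^{\sigma/2}$. By H\"older's inequality,
\begin{equation}\label{trace}
\langle V,|v|^\nu\rangle\leq\big\||v|^{\nu/2}\big\|_{\sigma/2,1}^2\leq C\big\||v|^{\nu/2}\big\|_{W^{1,4/\nu}}^2\leq C\|v\|_{H^1}^\nu,\qquad v\in H^1 .
\end{equation}

Take $\mu$ from Lemma \ref{lem_loc}. The function $u:=R_\mu V$ is continuous. For $k\geq0$ put
$$
V_k:=V\mathbf 1_{\{u>k\}},\qquad v_k:=R_\mu V_k,\qquad m(k):=\|V_k\|_\ul .
$$
Let $\tau:=\inf\{t\geq0:u(X_t)\leq k\}$. By right continuity, $u(X_\tau)\leq k$ on $\{\tau<\infty\}$. The strong Markov property gives
\begin{equation}\label{compare}
u(x)=\E_x\int_0^\tau e^{-\mu t}V(X_t)dt+\E_x\big[e^{-\mu\tau}u(X_\tau)\big]\leq v_k(x)+k .
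\end{equation}
Thus $v_k\geq l-k$ on $\{u>l\}$ for $l>k$. Applying \eqref{trace} to $\chi_yv_k$, and then Lemma \ref{lem_loc} to $V_k$, we obtain
$$
(l-k)^\nu m(l)\leq CN(v_k)^\nu\leq Cm(k)^{\nu/2}.
$$
Since $\nu/2>1$, Stampacchia's lemma \cite[Lemme 4.1]{St} shows that $m(k_0)=0$ for some $k_0\leq C\|V\|_\ul^{\frac12-\frac1\nu}$. The set $\{V>0,\,u>k_0\}$ is open and has measure zero, so it is empty. Hence $v_{k_0}=0$, and $u\leq k_0$ by \eqref{compare}. As $\E_x\int_0^1V(X_t)dt\leq e^\mu u(x)$, this proves \eqref{krylov} for $V\in C_c$.

\medskip

\textbf{4.~}Suppose that a process satisfies \eqref{krylov} for all $0\leq V\in C_c$. By monotone convergence, the expected time it spends in an open set $O$ during $[0,1]$ is at most $C|O|^\theta$. So its occupation measure is absolutely continuous. Fatou's lemma, applied to the functions \eqref{moll}, now gives \eqref{krylov} for all Borel $V\geq0$.

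\medskip

\textbf{5.~}In particular, $\E_x\int_0^1|b(X_s)|ds\leq C$. Applying this to the drift $r^\sigma b(r\,\cdot)$ with $r=t^{1/\alpha}\leq1$, we get $\E_x\int_0^t|b(X_s)|ds\leq Ct^{1/\alpha}$. Since $\alpha>1$, we also have $\E\sup_{s\leq t}|Z_s|=Ct^{1/\alpha}$. Now \eqref{move} follows from \eqref{sde}. \qed

\medskip

By the Markov property, \eqref{krylov} holds on every time interval of unit length, and the left side of \eqref{move} is at most $C(t^{1/\alpha}+t)$ for all $t>0$.

\section{Proof of Theorem \ref{thm1}(\textit{i})--(\textit{iv})}\label{sect_feller}

\textbf{1.~}We first prove \eqref{holder} for $b\in C_c^\infty$ with $[b]\leq\delta$. Write $T^t=e^{-t\Lambda(b)}$.

Let $0<r:=|x-y|\leq1$ and $t:=(r/2C_0)^\alpha$. Let $\tau$ be the exit time from $B(x,2r)$, and let $S:=\{v:2r<|v-x|<3r\}$. For $z\in\{x,y\}$, \eqref{move} gives $\PP_z(\tau\leq t)\leq\frac12$. The processes $X$ and $Z$ have the same jumps. So for $g\geq0$ the strong Markov property and the compensation formula yield
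\begin{align*}
T^tg(z)&\geq\E_z\big[\mathbf 1_{\{\tau\leq t,\,X_\tau\in S\}}T^{t-\tau}g(X_\tau)\big]
=\E_z\int_0^{t\wedge\tau}\!\!\int_S\frac{c_{d,\alpha}T^{t-s}g(v)}{|v-X_s|^{d+\alpha}}\,dv\,ds\\
&\geq\frac{c_{d,\alpha}}{2(5r)^{d+\alpha}}\int_0^t\!\int_ST^{t-s}g(v)\,dv\,ds=:\int g\,d\mathfrak m .
\end{align*}
The measure $\mathfrak m$ is the same for $z=x$ and $z=y$. Its mass $c_0\in\,]0,\frac12]$ depends only on $d,\alpha,\delta$.

Put $\nu_z:=T^t(z,\cdot)-\mathfrak m\geq0$. The measure $\pi:=(1-c_0)^{-1}\nu_x\otimes\nu_y$ has mass $1-c_0$ and marginals $\nu_x,\nu_y$. By \eqref{move}, $\int|v-v'|d\pi\leq\frac r2+\frac{3r}2=2r$. H\"older's inequality gives
\begin{equation}\label{contr}
|T^tg(x)-T^tg(y)|\leq|g|_\gamma\int|v-v'|^\gamma d\pi\leq(1-c_0)^{1-\gamma}(2r)^\gamma|g|_\gamma .
\end{equation}
Fix $\gamma\in\,]0,1[$ so small that $c_1:=4^\gamma(1-c_0)^{1-\gamma}<1$.

Let $f$ be bounded and Lipschitz. Then $M:=\sup_{0<s\leq1}s^{\gamma/\alpha}|T^sf|_\gamma$ is finite, because $b$ is smooth. Take $s\leq1$ and $x\neq y$. If $r^\alpha\leq s$, then $t\leq s/2$, and \eqref{contr} with $g=T^{s-t}f$ gives
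$$
s^{\gamma/\alpha}r^{-\gamma}|T^sf(x)-T^sf(y)|\leq c_1M .
$$
If $r^\alpha>s$, the left side is at most $2\|f\|_\infty$. Hence $M\leq2\|f\|_\infty$, which is \eqref{holder} for $t\leq1$. The case $t>1$ follows from the semigroup property. Inequality \eqref{holder} is a bound on the total variation of $T^t(x,\cdot)-T^t(y,\cdot)$, so it extends to all bounded Borel $f$.

\medskip

\textbf{2.~}Now let $b$ and $b_n$ be as in (\textit{i}); such $b_n$ exist by \eqref{moll}. Denote by $R_\mu(b_n)$ the corresponding resolvents. Let $f\in C_c^\infty$ and $\mu\geq1$. The sequence $R_\mu(b_n)f$ converges in $L^2$ by Lemma \ref{lem_L2}, and it is bounded in $C^\gamma$ by Step 1. Averaging over balls of radius $h$ gives
\begin{equation}\label{interp}
\|g\|_\infty\leq h^\gamma|g|_\gamma+Ch^{-\frac d2}\|g\|_2,\qquad h>0 .
\end{equation}
So $R_\mu(b_n)f$ converges in $C_\infty$ to $\Theta(\mu,b)f$. By density, $R_\mu(b_n)$ converges strongly in $C_\infty$ to an operator $R_\mu(b)$ that does not depend on the choice of $b_n$. Moreover, \eqref{move} gives
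$$
\sup_n\|\mu R_\mu(b_n)f-f\|_\infty\leq C\mu^{-\frac1\alpha}\|\nabla f\|_\infty .
$$
These are the hypotheses of the Trotter--Kato theorem \cite[Ch.\,IX, \S2]{Ka}, and (\textit{i}) follows. Together with Lemma \ref{lem_L2}, this also proves (\textit{iii}).

\medskip

\textbf{3.~}The uniform bound \eqref{move} shows that $T^t$ is conservative. Estimates \eqref{holder} and \eqref{krylov} pass to the limit for $f,V\in C_c$. They extend to Borel functions as in Step 1 above and Step 4 of Section \ref{sect_krylov}. In particular, (\textit{iv}) holds.

If $|S|=0$, then by \eqref{krylov} and Fubini's theorem $T^t\mathbf 1_S=0$ a.e.\ for almost all $t<1$. Since $T^t\mathbf 1_S$ is continuous, it vanishes identically for these $t$, and hence for all $t>0$. So $T^t$ is an integral operator, and (\textit{ii}) is proved. \qed

\medskip

Now that \eqref{holder} is known for all $b$, the argument of Step 2 applies to non-smooth $b_n$ as well:
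\begin{equation}\label{stab}
[b_n]\leq\delta,\ \ b_n\to b\text{ in }L^1_\loc\quad\Longrightarrow\quad R_\mu(b_n)f\to R_\mu(b)f\text{ in }C_\infty\quad(f\in C_c^\infty).
\end{equation}

\section{Proof of Theorem \ref{thm1}(\textit{v}) and Corollary \ref{cor}}

\textbf{1.~}Let $1<\alpha\leq2$, and let $X^n$ solve \eqref{sde} with the drift $b_n:=b^{(n)}$ from \eqref{moll}. By Proposition \ref{prop1}, for all $t,R>0$,
$$
\E\Big[1\wedge\int_0^t|b_n-b_k|(X^n_s)ds\Big]\leq\frac{C_t}R+C_t\big\|(b_n-b_k)\mathbf 1_{B(x,R)}\big\|_1^\theta .
$$
So the first hypothesis of Lemma \ref{lem_limit} in Appendix \ref{app_limit} holds with $g_k=b_k$, and the laws of $X^n$ are tight.

A limit point $X$ satisfies \eqref{krylov} on every unit time interval, first for $V\in C_c$ and then, by Step 4 of Section \ref{sect_krylov}, for all $V$. Hence $\E\int_0^t|b(X_s)|ds<\infty$. Since the paths of $X$ are locally bounded, \eqref{krylov} also shows that $\int_0^t|b-b_k|(X_s)ds\to0$ in probability. By Lemma \ref{lem_limit}, $X$ is a weak solution. For $\alpha=2$ this proves Corollary \ref{cor}. For $\alpha<2$, the law of $X$ is $\PP_x$ by (\textit{i}).

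\medskip

\textbf{2.~}Let $\alpha<2$. It remains to show that $\PP_x$ is $2$-regular. Let $0\leq f\in C_c$ and $u:=R_1(b)f$. Then $0\leq T^tu\leq e^tu$. We apply \eqref{interp} to $g=T^tu$ with $h=\epsilon t^{1/\alpha}$, and \eqref{holder} to $T^{t/2}u$. For $t\leq1$ this gives
$$
\|T^tu\|_\infty\leq4\epsilon^\gamma\|T^{t/2}u\|_\infty+C_\epsilon t^{-\frac d{2\alpha}}\|u\|_2 .
$$
Multiply by $t^{d/2\alpha}$, take the supremum over $t\leq1$, and fix $\epsilon$ small. Since $u$ is bounded, the first term can be absorbed, and $\|T^tu\|_\infty\leq C(t\wedge1)^{-d/2\alpha}\|u\|_2$.

Let $G$ be the occupation density on $[t_1,t_2]$. By the last bound and Lemma \ref{lem_L2},
$$
\langle G,f\rangle\leq e^{t_2}T^{t_1}u(x)\leq C_{t_1,t_2}\|f\|_{-\sigma/2,1}.
$$
By mollification and Fatou's lemma, the same bound holds for $f=|b|g$, where $g\geq0$ is bounded and has compact support. By \eqref{mult}, $\langle|b|G,g\rangle\leq C_{t_1,t_2}\||b|^{1/2}g\|_2$. Hence $|b|G^2\in L^1$. \qed

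\section{Proof of Theorem \ref{thm1}(\textit{vi})}

Let $X$ be a $p$-regular weak solution, with $p$ as in (\textit{vi}). Fix $f\in C_c^\infty$ and $\mu\geq1\vee\kappa$, where $\kappa$ is from \eqref{kernel}. Put
$$
b_n:=b\mathbf 1_{\{|b|\leq n\}},\qquad u_n:=R_\mu(b_n)f,\qquad u:=R_\mu(b)f .
$$
By \eqref{stab}, $u_n\to u$ uniformly. We have $(\mu+A)u_n=f-b_n\cdot\nabla u_n$ with $b_n$ bounded and $\nabla u_n\in L^2$. After finitely many applications of the Sobolev embedding theorem, we find that $\nabla u_n$ is bounded and H\"older continuous. Consequently $Au_n$ is bounded.

\medskip

\textbf{1.~}We claim that
\begin{equation}\label{grad}
\sup_n\|\nabla u_n\|_{L^{p'}(|b|dx)}<\infty .
\end{equation}
For $p=2$ this follows from Lemma \ref{lem_L2}. Let $p<2$ and put $K:=(\kappa^{-1}\mu+A)^{-\sigma/\alpha}$. By \cite[Lemma B.1]{KM}, with the constant $c_p=pp'/4$ of \cite[Theorem 3]{KM}, $K$ maps $L^{p'}$ into $L^{p'}(|b|dx)$ and
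$$
\|K(|b|g)\|_{L^{p'}(|b|dx)}\leq\tfrac14pp'\delta\,\|g\|_{L^{p'}(|b|dx)} .
$$
By \eqref{kernel}, $|\nabla u_n|\leq m_{d,\alpha}K(|f|+|b|g_n)$, where $g_n:=\mathbf 1_{\{|b|\leq n\}}|\nabla u_n|$ belongs to $L^{p'}(|b|dx)$. Since $g_n\leq|\nabla u_n|$ and $\frac14m_{d,\alpha}pp'\delta<1$, we obtain \eqref{grad}.

\medskip

\textbf{2.~}Fix $0<t_1<t_2$ and let $G$ be the corresponding occupation density. Let $\tau_R$ be the exit time from $B(0,R)$. Apply It\^o's formula to $\omega_k*u_n$ and let $k\to\infty$. This is allowed because $A(\omega_k*u_n)\to Au_n$ boundedly a.e., $\nabla(\omega_k*u_n)\to\nabla u_n$ uniformly, and $|b|G\in L^1_\loc$. We find that
$$
u_n(X_{t\wedge\tau_R})+\int_{t_1\wedge\tau_R}^{t\wedge\tau_R}\big(f-\mu u_n+(b-b_n)\cdot\nabla u_n\big)(X_s)\,ds,\qquad t_1\leq t\leq t_2,
$$
is a martingale. The term containing $b-b_n$ has expected absolute value at most
$$
\|\nabla u_n\|_{L^{p'}(|b|dx)}\Big(\int_{B(0,R)\cap\{|b|>n\}}|b|G^pdx\Big)^{\frac1p},
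$$
which tends to zero by \eqref{grad}. Let $n\to\infty$, then $R\to\infty$, then $t_1\downarrow0$. Since $u$ is bounded and continuous, $u(X_t)+\int_0^t(f-\mu u)(X_s)ds$ is a martingale on $[0,\infty[$. Therefore
$$
\E\Big[\int_0^\infty e^{-\mu s}f(X_{t+s})ds\,\Big|\,\mathcal F_t\Big]=R_\mu(b)f(X_t)
$$
for all large $\mu$. By uniqueness of the Laplace transform and right continuity, $\E[f(X_{t+s})\mid\mathcal F_t]=T^sf(X_t)$. So $X$ has law $\PP_x$. \qed

\section{Proof of Proposition \ref{prop2} (a stationary solution)}

Let $\mathcal L$ be the set of $f\in C_c^\infty$ with $\|\nabla f\|_\infty\leq1$. For a distribution $D$ put $\|D\|_*:=\sup_{f\in\mathcal L}|D(f)|$. We write $A={\rm div}\,J$, where $J=-\nabla$ if $\alpha=2$, and
\begin{equation}\label{J}
Jg(x)=c\int_{\R^d}\big(g(x)-g(x+z)\big)\frac{z\,dz}{|z|^{d+\alpha}}\qquad\text{if }\alpha<2 .
\end{equation}
The constant $c>0$ is chosen so that $J$ has symbol $-i\xi|\xi|^{\alpha-2}$. The kernel in \eqref{J} has size $|z|^{-d-\sigma}$ with $0<\sigma<1$. So the integral converges absolutely for bounded Lipschitz $g$.

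\medskip

\textbf{1.~}The building block reduces the norm of a dipole $f\mapsto f(x)-f(y)$.

\begin{lemma}\label{lem_tube}
There is $\varkappa=\varkappa(d,\alpha)\in\,]0,1[$ with the following property. Let $x\neq y$, $\ell:=|x-y|$ and $0<\eta\leq1$. For each $r>0$ there are a function $0\leq\vartheta_r\in C_c^\infty$ and a vector field $w_r\in C_c^\infty$ such that

\smallskip
{\rm(\textbf a)} $w_r$ vanishes outside the $2r$-neighbourhood of the segment $[x,y]$, and $|w_r|\leq\eta r^{-\sigma}$;

\smallskip
{\rm(\textbf b)} $\|\vartheta_r\|_1\leq r^\sigma\ell$ and $\|w_r\vartheta_r\|_1\leq4\varkappa\eta^2\ell$;

\smallskip
{\rm(\textbf c)} $\displaystyle\limsup_{r\downarrow0}\,\sup_{f\in\mathcal L}\big|f(x)-f(y)+\langle\vartheta_r,Af+w_r\cdot\nabla f\rangle\big|\leq(1-\varkappa\eta^2)\ell$.
\end{lemma}

\begin{proof}
We may take $x=0$ and $y=\ell e_1$. Write points as $(x_1,x')\in\R\times\R^{d-1}$, and for a function $g$ of $x'$ put $g_r(x'):=r^{1-d}g(x'/r)$.

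Fix a smooth probability density $\psi$ on $\R^{d-1}$ supported in the unit ball, and regard it as a function on $\R^d$. The field $J\psi$ depends only on $x'$. It is integrable over $\R^{d-1}$, because $\|\psi(\cdot+z')-\psi\|_{L^1(\R^{d-1})}\leq C(|z|\wedge1)$. It is orthogonal to $e_1$, because the first component of the integrand in \eqref{J} is odd in $z_1$. For $\alpha=2$ these facts are obvious. Put
$$
K:=1+\|J\psi\|_{L^1(\R^{d-1})},\qquad\phi:=\frac{\psi+|J\psi|}K,\qquad\varkappa:=\frac1{8K^2},\qquad\tau:=\frac\eta{2K^2}.
$$
Note that $\phi$ is a probability density on $\R^{d-1}$. Choose $a\in C_c^\infty(]0,\ell[)$ with $0\leq a\leq1$ and $\int a\geq\ell/2$. Define
$$
\vartheta_r:=\tau r^\sigma a(x_1)\psi_r(x'),\qquad w_r:=\eta r^{-\sigma}\zeta e_1 .
$$
Here $0\leq\zeta\leq1$ is a smooth cutoff that equals $1$ on the support of $\vartheta_r$ and vanishes outside the $2r$-neighbourhood of the segment. Then $w_r\vartheta_r=\tau\eta a\psi_re_1$, and (\textbf a), (\textbf b) hold.

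We turn to (\textbf c). By scaling, $J(\psi_r)=r^{-\sigma}(J\psi)_r$. For $\alpha<2$,
$$
\|J(a\psi_r)-aJ(\psi_r)\|_1\leq c\int\|a(\cdot+z_1)-a\|_{L^1(\R)}\frac{dz}{|z|^{d+\sigma}}<\infty ,
$$
and for $\alpha=2$ the left side equals $\|a'\|_{L^1(\R)}$. Both bounds are independent of $r$. Hence, uniformly in $f\in\mathcal L$,
$$
\langle\vartheta_r,Af\rangle=-\langle J\vartheta_r,\nabla f\rangle=-\tau\langle a(J\psi)_r,\nabla f\rangle+O(r^\sigma).
$$
Next, $f(0,x')-f(\ell,x')$ differs from $f(x)-f(y)$ by at most $2(|x'|\wedge\ell)$. Averaging against $\phi_r$ gives, uniformly in $f\in\mathcal L$,
$$
f(x)-f(y)=-\langle\mathbf 1_{[0,\ell]}(x_1)\phi_r,\partial_1f\rangle+o(1).
$$
So the expression inside the absolute value in (\textbf c) equals $-\langle\Phi_r,\nabla f\rangle+o(1)$, where
$$
\Phi_r:=\mathbf 1_{[0,\ell]}(x_1)\big[(\phi_r-\tau\eta a\psi_r)e_1+\tau a(J\psi)_r\big].
$$

The norm $\|\Phi_r\|_1$ does not depend on $r$, so we estimate it for $r=1$. The two summands in the bracket are orthogonal. The first has length $U:=\phi-\tau\eta a\psi\geq\phi/2$, since $\psi\leq K\phi$ and $\tau\eta K\leq\frac12$. The second has length $W\leq\tau aK\phi$. Using $\sqrt{U^2+W^2}\leq U+W^2/(2U)$ where $\phi>0$, we obtain for $0\leq x_1\leq\ell$
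$$
|\Phi_1|\leq\phi-\tau\eta a\psi+\tau^2K^2a\phi .
$$
Therefore
$$
\|\Phi_r\|_1\leq\ell-(\tau\eta-\tau^2K^2)\int a=\ell-\frac{\eta^2}{4K^2}\int a\leq(1-\varkappa\eta^2)\ell .\qedhere
$$
\end{proof}

\textbf{2.~}Put $\eta_n:=\eta_0/\sqrt{n+1}$, where $\eta_0\in\,]0,1]$ will be chosen in Step 3. Starting from $\rho_0$ and $b_0:=0$, we construct $\rho_n,b_n\in C_c^\infty$ by adding finitely many tubes at each stage. The error after $n$ stages is
$$
D_n:=A\rho_n-{\rm div}(b_n\rho_n),\qquad N_n:=\|D_n\|_* .
$$
Thus $D_n(f)=\langle\rho_n,Af+b_n\cdot\nabla f\rangle$.

The function $D_n$ has integral zero and is $O(|x|^{-d-\alpha})$ at infinity, so it has a finite first moment. By the Kantorovich--Rubinstein theorem, $N_n$ is the $1$-Wasserstein distance between the positive and the negative parts of $D_n$. Approximating an optimal plan by a finitely supported one, we find finitely many $m_j>0$ and $x_j\neq y_j$ with
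$$
\sum_jm_j|x_j-y_j|\leq N_n+2^{-n},\qquad\Big\|D_n-\sum_jm_j(\delta_{x_j}-\delta_{y_j})\Big\|_*\leq2^{-n}.
$$
For one $j$ after another, we apply Lemma \ref{lem_tube} to $x_j,y_j,\eta_n$. We add $m_j\vartheta_r$ to the density and $w_r$ to the drift. The result is $\rho_{n+1},b_{n+1}$.

It remains to choose the radii. Number the tubes of all stages consecutively by $i=1,2,\dots$, and put $\vartheta^0:=\rho_0$. Denote by $\vartheta^i=m_j\vartheta_{r_i}$ and $w^i=w_{r_i}$ the $i$-th pair. By (\textbf a) and (\textbf b), $\|w_r\|_1=O(r^{d-1-\sigma})$ and $\|\vartheta_r\|_1=O(r^\sigma)$ as $r\downarrow0$. Both tend to zero, since $d-1>\sigma$. The earlier tubes are bounded. So we can take $r_i$ so small that $r_i\leq r_{i-1}/2$ (if $i>1$), $\|\vartheta^i\|_1\leq2^{-i}\varepsilon$,
\begin{equation}\label{cross}
\sum_{0\leq k<i}\|w^i\vartheta^k\|_1+\sum_{1\leq k<i}\|w^k\vartheta^i\|_1\leq2^{-i},
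\end{equation}
and the supremum in (\textbf c) is at most $(1-\varkappa\eta_n^2)|x_j-y_j|+2^{-i}/m_j$.

Adding the $i$-th tube changes the error by $\langle\vartheta^i,Af+w^i\cdot\nabla f\rangle$ and by cross terms controlled by \eqref{cross}. Hence
$$
N_{n+1}\leq(1-\varkappa\eta_n^2)N_n+\epsilon_n,\qquad\text{where }\epsilon_n\geq0,\quad\sum_n\epsilon_n<\infty .
$$
It follows that $N_n$ converges and that $\sum_n\eta_n^2N_n<\infty$. Since $\sum_n\eta_n^2=\infty$, we conclude that $N_n\to0$. Moreover, (\textbf b) and \eqref{cross} give
\begin{equation}\label{flux}
\sum_{i\geq1,\,k\geq0}\|w^i\vartheta^k\|_1\leq1+4\varkappa\sum_n\eta_n^2(N_n+2^{-n})<\infty .
\end{equation}

\textbf{3.~}Let $\eta^i$ be the value of $\eta$ used for the $i$-th tube. By (\textbf a), for every ball $B$ of radius $R$,
$$
R^\sigma\Big(\frac1{|B|}\int_B|w^i|^qdx\Big)^{\frac1q}\leq C\eta^i\min\Big\{\Big(\frac R{r_i}\Big)^\sigma,\Big(\frac{r_i}R\Big)^{\frac{d-1}q-\sigma}\Big\}.
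$$
Both exponents are positive and $r_i\leq r_{i-1}/2$. So the sum of the minima over $i$ is bounded uniformly in $R$, and
$$
\Big\|\sum_{i\geq k}|w^i|\Big\|_{M_q}\leq C\sup_{i\geq k}\eta^i,\qquad C=C(d,\alpha,q).
$$
Thus $b:=\sum_iw^i$ converges in $M_q$ and absolutely a.e. Choosing $\eta_0$ small, we have $\|b\|_{M_q}\leq C\eta_0\leq\varepsilon$.

Put $\rho:=\sum_{k\geq0}\vartheta^k$. Then $\rho\geq\rho_0$ and $\|\rho-\rho_0\|_1\leq\varepsilon$. By \eqref{flux}, $|b|\rho\in L^1$ and $b_n\rho_n\to b\rho$ in $L^1$. Since also $\rho_n\to\rho$ in $L^1$ and $N_n\to0$, we obtain \eqref{fp}. \qed

\section{Proof of Theorem \ref{thm2}}

\textbf{1.~}Let $C$ be the constant in \eqref{krylov} for $\delta=\frac12$. Choose a ball $B$ with $C|B|^\theta\leq\frac14$, and a smooth probability density $\rho_0$ supported in $B$. We may assume that $\varepsilon\leq1$ and that $C_{d,\alpha,q}\,\varepsilon\leq\frac12$ in \eqref{adams}.

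Take $b,\rho$ from Proposition \ref{prop2}, and normalize $\rho$ to be a probability density. Then $\int_B\rho\geq\frac12$ and $[b]\leq\frac12$. Moreover, $b$ is the sum of a bounded field and a field of arbitrarily small Morrey norm. By \eqref{adams}, $b\in\mathbf F_\delta^{\frac{\alpha-1}2}$ for every $\delta>0$, with $\lambda$ depending on $\delta$.

By Theorem \ref{thm1} or Corollary \ref{cor}, for every initial point $y$ there is a weak solution $\PP_y$ such that
\begin{equation}\label{good}
\E_{\PP_y}\int_0^1\mathbf 1_B(X_t)dt\leq\frac14 .
\end{equation}

\textbf{2.~}We construct a weak solution whose density at every time is $\rho$. This is a case of the superposition principle, and we follow the mollification argument of \cite{Fi,T}.

Let $k(x):=(1+|x|^2)^{-\frac{d+\sigma}2}$. Every derivative of $k$ is bounded by a multiple of $k$, and $k*k\leq Ck$. Splitting the integral \eqref{J} at $|z|=1$, we see that $Jk$ and all its derivatives are also bounded by multiples of $k$. Put
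$$
\pi:=k*\big((1+|b|)\rho\big),\qquad\tilde\rho_n:=\omega_n*\rho+\frac\pi n,\qquad\beta_n:=\frac{\omega_n*(b\rho)+n^{-1}J\pi}{\tilde\rho_n}.
$$
For fixed $n$, the numerator and the denominator of $\beta_n$, and all their derivatives, are bounded by multiples of $\pi$. Also $\tilde\rho_n\geq\pi/n>0$. So $\beta_n$ is smooth and bounded, with bounded derivatives.

By \eqref{fp}, $A\tilde\rho_n={\rm div}(\beta_n\tilde\rho_n)$. Hence $\langle\tilde\rho_n,\Lambda(\beta_n)g\rangle=0$ for all $g\in C_b^2$. The semigroup of the equation with drift $\beta_n$ maps $C_c^\infty$ into $C_b^2$ and solves the backward equation. Therefore $\tilde\rho_n\,dx$ is an invariant measure for it.

Let $X^n$ be the corresponding stationary solution. Since $\tilde\rho_n\to\rho$ and $\beta_n\tilde\rho_n\to b\rho$ in $L^1$, for every bounded continuous vector field $g$ we have
$$
\E\int_0^t|\beta_n-g|(X^n_s)ds=t\,\frac{\|\beta_n\tilde\rho_n-g\tilde\rho_n\|_1}{\|\tilde\rho_n\|_1}\longrightarrow t\,\|(b-g)\rho\|_1 .
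$$
Choose such fields $g_k$ converging to $b$ in $L^1(\rho\,dx)$. By Lemma \ref{lem_limit}, the laws of $X^n$ have a limit point $\Q$. Under $\Q$ each $X_t$ has density $\rho$. So the second hypothesis of that lemma holds too, and $\Q$ is a weak solution with drift $b$.

\medskip

\textbf{3.~}Disintegrate $\Q=\int\Q_y\,\rho(y)dy$ with respect to $X_0$. For $\rho\,dy$-almost every $y$, $\Q_y$ is a weak solution started at $y$. We have $\E_\Q\int_0^1\mathbf 1_B(X_t)dt=\int_B\rho\geq\frac12$. Hence there are $c>0$ and a Borel set $E\subset\{\rho\geq c\}$ of positive measure such that, for every $y\in E$, $\Q_y$ is a weak solution started at $y$ and
\begin{equation}\label{bad}
\E_{\Q_y}\int_0^1\mathbf 1_B(X_t)dt>\frac14 .
\end{equation}
By \eqref{good}, $\Q_y\neq\PP_y$ for $y\in E$. This proves (\textit{ii}).

\medskip

\textbf{4.~}Let $\alpha<2$, and fix any $x\in\R^d$. Choose $h>0$ with $|B(0,h)|<|E|$. Let $\tau$ be the time of the first jump of size greater than $h$. Under $\PP_x$ this time is finite. The jump $X_\tau-X_{\tau-}$ is independent of $(\tau,X_{\tau-})$, and its density is a multiple of $|z|^{-d-\alpha}\mathbf 1_{\{|z|>h\}}$. Consequently $\PP_x(X_\tau\in E)>0$. Moreover, the conditional density of $X_\tau$ given $\tau$ is bounded, so on $E$ it is at most $C\rho$.

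Define $\tilde\PP_x$ as follows. Up to time $\tau$ it agrees with $\PP_x$. After $\tau$ it continues according to $\Q_{X_\tau}$ if $X_\tau\in E$, and according to $\PP_{X_\tau}$ otherwise. This is a weak solution (see Appendix \ref{app_limit}). Its occupation measure on $[0,t]$ is bounded by that of $\PP_x$ plus $Ct\rho\,dy$. So it is $1$-regular, and $\E_{\tilde\PP_x}\int_0^t|b(X_s)|ds<\infty$. By \eqref{good}, \eqref{bad} and the strong Markov property of $\PP_x$,
$$
\E_{\tilde\PP_x}\int_\tau^{\tau+1}\mathbf 1_B(X_t)dt>\E_{\PP_x}\int_\tau^{\tau+1}\mathbf 1_B(X_t)dt .
$$
Thus $\tilde\PP_x\neq\PP_x$. The convex combinations of these two laws prove (\textit{i}). \qed

\appendix

\section{Limits of weak solutions}\label{app_limit}

Let $1<\alpha\leq2$, and let $\PP$ be a law on the Skorokhod space under which $\int_0^t|b(X_s)|ds<\infty$ a.s.\ for all $t$. It is the law of a weak solution, possibly with a random initial point, if and only if
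\begin{equation}\label{mart}
\exp\Big(i\xi\cdot\Big(X_t-X_0+\int_0^tb(X_s)ds\Big)+t|\xi|^\alpha\Big)
\end{equation}
is a martingale for every $\xi\in\R^d$. By continuity it suffices to check this for rational $\xi$ and rational times. As for any martingale problem \cite[Ch.\,4]{EK}, the set of such laws is stable under convex combinations, conditioning on $X_0$, and concatenation at a stopping time.

\begin{lemma}\label{lem_limit}
Let $X^n$ be weak solutions with drifts $\beta_n$ and tight initial laws. Suppose that there are bounded continuous vector fields $g_k$ such that, for every $t$,
$$
\lim_{k\to\infty}\limsup_{n\to\infty}\E\Big[1\wedge\int_0^t|\beta_n-g_k|(X^n_s)ds\Big]=0 .
$$
Then the laws of $X^n$ are tight, and their limit points have no fixed times of discontinuity. Suppose further that, for a limit point $X$ and every $t$, the integrals $\int_0^t|b-g_k|(X_s)ds$ are a.s.\ finite and tend to zero in probability. Then $X$ is a weak solution with drift $b$.
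\end{lemma}

\begin{proof}
Let $Y^n_t:=\int_0^t\beta_n(X^n_s)ds$. On $[0,t]$, the oscillation of $Y^n$ over an interval of length $h$ is at most $h\|g_k\|_\infty+\int_0^t|\beta_n-g_k|(X^n_s)ds$. So $Y^n$ is tight in the space of continuous paths. Hence $X^n=X_0^n-Y^n+Z^n$ is tight \cite[Corollary VI.3.33]{JS}. Each limit point is the sum of a continuous process and a stable process, so it has no fixed times of discontinuity.

Let $t_1<t_2$, and let $F$ be a bounded continuous function of finitely many values of the path up to time $t_1$. Then
$$
\E\Big[F(X^n)\exp\Big(i\xi\cdot\Big(X^n_{t_2}-X^n_{t_1}+\int_{t_1}^{t_2}\beta_n(X_s^n)ds\Big)\Big)\Big]=e^{-(t_2-t_1)|\xi|^\alpha}\E F(X^n).
$$
Replace $\beta_n$ by $g_k$. By the first hypothesis, the error vanishes as $n\to\infty$ and then $k\to\infty$. The resulting functional of the path is bounded, and it is continuous almost everywhere with respect to the law of $X$. So we may let $n\to\infty$ along the subsequence. Letting $k\to\infty$ and using the second hypothesis, we obtain the martingale property of \eqref{mart}.
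\end{proof}

\section{Optimality of the constant (Remark \ref{rem_sharp})}\label{app_hardy}

Let $d>\alpha+1$ and $a_\pm:=\frac{d\pm\sigma}4$. Consider the Hardy drift
$$
b(x)=\kappa_d\frac x{|x|^\alpha},\qquad\kappa_d:=2^\sigma\frac{\Gamma(a_+)\Gamma(a_++\frac12)}{\Gamma(a_-)\Gamma(a_-+\frac12)} .
$$
Herbst's inequality \cite{H} states that
$$
2^\sigma\frac{\Gamma(a_+)^2}{\Gamma(a_-)^2}\int|x|^{-\sigma}f^2dx\leq\big\|(-\Delta)^{\frac\sigma4}f\big\|_2^2 .
$$
Therefore
$$
[b]\leq\frac{\Gamma(a_++\frac12)\Gamma(a_-)}{\Gamma(a_-+\frac12)\Gamma(a_+)}\longrightarrow1\qquad\text{as }d\to\infty .
$$
We show that $\mu+\Lambda(b):H^{1+\sigma/2}\to H^{-\sigma/2}$ is not bounded below, whatever the value of $\mu$.

For $0<a<d-\alpha$, the classical formula for $A|x|^{-a}$ gives
$$
\Lambda(b)|x|^{-a}=\Big(2^\alpha\frac{\Gamma(\frac{a+\alpha}2)\Gamma(\frac{d-a}2)}{\Gamma(\frac a2)\Gamma(\frac{d-a-\alpha}2)}-\kappa_da\Big)|x|^{-a-\alpha}.
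$$
The coefficient vanishes at $a_0:=\frac{d-\sigma}2-1$. With $\chi$ as in Section \ref{sect_krylov}, put $u_\epsilon:=\chi|x|^{-a_0+\epsilon}$ for small $\epsilon>0$. This function belongs to $H^{1+\sigma/2}$, and Herbst's inequality applied to $\nabla u_\epsilon$ gives $\|u_\epsilon\|_{1+\sigma/2,1}\geq c\epsilon^{-1/2}$. On the other hand,
$$
(\mu+\Lambda(b))u_\epsilon=c_\epsilon\chi|x|^{-\frac{d+\sigma}2+\epsilon}+g_\epsilon ,
$$
where $c_\epsilon=O(\epsilon)$ and $g_\epsilon$ is bounded in $L^2$. By the dual of Herbst's inequality, the first term has $H^{-\sigma/2}$ norm at most $C\epsilon\|\chi|x|^{-\frac d2+\epsilon}\|_2\leq C\epsilon^{1/2}$. So $(\mu+\Lambda(b))u_\epsilon$ stays bounded in $H^{-\sigma/2}$, while $u_\epsilon$ is unbounded in $H^{1+\sigma/2}$.

\end{document}
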